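\documentclass[reqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\R^d}}
\newcommand{\Leb}{\mathscr L^d}
\newcommand{\Mp}{\mathscr M_+(\Rd)}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\mass}{\mathfrak m}
\newcommand{\dif}{{\rm dif}}
\newcommand{\pol}{{\rm pol}}
\newcommand{\sd}{{\rm sd}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfX}{\mathsf X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

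\begin{document}

\title{\bf Well-posedness of sub-linear drift-diffusion equations\\ with measure data in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $\partial_t\rho-\Delta\beta(\rho)+\dv(b\rho)=0$ in $\Rd$, where $\beta$ is bounded and nondecreasing and the initial datum is an arbitrary finite nonnegative measure. Fornaro, Lisini, Savar\'e and Toscani proved well-posedness for $d=1$ by means of displacement convexity, which fails when $d\ge2$. We prove well-posedness in every dimension, for every $C^1$ drift with a one-sided growth bound and with no moment assumption. The solutions form an order preserving contraction semigroup in total variation, and they are the limits of the classical solutions with mollified data. For gradient drifts of linear growth they satisfy the energy dissipation identity.

The singular part is described by capacity. Mass lying on sets of zero capacity is transported without loss, and the remaining singular mass can only decrease along the flow. Two features of the one-dimensional theory do not survive: the flow is discontinuous in the Wasserstein distance if $d\ge2$, and smooth data of arbitrarily small mass can condense in infinite time if $d\ge3$.
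\end{abstract}

\noindent{\em Keywords}: sublinear diffusion, measure valued solutions, capacity, Kato inequality, propagation of singularities, concentration.

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{DDE}
\partial_t\rho-\Delta\beta(\rho)+\dv(b\rho)=0\quad\text{in }(0,+\infty)\times\Rd,\qquad \rho(0,\cdot)=\rho_0,
\tag{1.DDE}
\end{equation}
where $d\ge1$ and $\rho_0$ belongs to the cone $\Mp$ of finite nonnegative Borel measures. Our standing assumptions are that, for some constant $L$,
\begin{gather}
\beta\in C^0([0,+\infty))\text{ is nondecreasing},\qquad 0\le\beta(r)\le Lr,\qquad \beta^\infty:=\lim_{r\to+\infty}\beta(r)<+\infty,
\label{hb}\tag{1.$\beta$}\\
b\in C^1(\Rd;\Rd),\qquad b(x)\cdot x\le L(1+|x|^2).
\label{hd}\tag{1.$b$}
\end{gather}
Since $\beta$ is bounded, diffusion may be too weak to remove the singular part of $\rho_0$. The term $\beta(\rho)$ stands for $\beta(u)$, where $u$ is the density of the absolutely continuous part of $\rho$. The distributional formulation of \eqref{DDE} does not determine the solution, and a condition linking $u$ to the singular part has to be added.

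\paragraph{The one-dimensional theory.}
Problem \eqref{DDE} was studied by \textsc{Fornaro, Lisini, Savar\'e and Toscani} \cite{FLST} as a model for condensation of Bose--Einstein type. They take $d=1$, an increasing $\beta\in C^1$, a drift $b=-V'$ with $V''\ge\lambda$, and data with finite second moment. Their main result \cite[Theorem 2.6]{FLST} gives existence, uniqueness, comparison, an energy identity, and stability in the Wasserstein distance $W_2$. The added condition is that $u$ be continuous with values in $[0,+\infty]$, and infinite where the singular part lives.

Their proof uses the theory of gradient flows of displacement convex functionals \cite{AGS}. As they point out, this confines it to $d=1$. Indeed \textsc{McCann}'s condition \cite{McC} asks that $r^{1/d-1}\beta(r)$ be nondecreasing, and for $d\ge2$ no bounded $\beta\not\equiv0$ satisfies it.

\paragraph{Measure data in higher dimension.}
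\textsc{Brezis and Friedman} \cite{BF} discovered that very fast diffusion leaves a Dirac mass unchanged. The work closest to ours is that of \textsc{Porzio, Smarrazzo and Tesei} \cite{PST1,PST2}, on the Dirichlet problem for $\partial_t\rho=\Delta\beta(\rho)$ with bounded $\beta$ and \emph{no drift}. They showed that the part of the solution carried by sets of zero capacity is constant in time. They obtained uniqueness by requiring the rest of the singular part to lie where the regular part is large. Our notion of solution adapts this idea of theirs. For further developments, including unbounded nonlinearities, see \cite{OPS,PPS,Tes}.

In the presence of a drift, \textsc{Barbu and R\"ockner} proved existence for measure data when the diffusion is strong enough to regularize them \cite{BR1}, and uniqueness of bounded distributional solutions \cite{BR2}. \textsc{Carrillo, G\'omez-Castro and V\'azquez} \cite{CGV} and \textsc{Carrillo, Fern\'andez-Jim\'enez and G\'omez-Castro} \cite{CFG} treated $\beta(r)=r^m$, $0<m<1$, with integrable data, and proved concentration in infinite time in the radial case. We know of no well-posedness theorem for \eqref{DDE} with bounded $\beta$, singular data and a general drift when $d\ge2$.

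\paragraph{A capacitary setting for drift-diffusion equations.}
We prove that \eqref{DDE} is well posed in $\Mp$, in every dimension, under \eqref{hb} and \eqref{hd} alone. Besides the restriction $d=1$, this removes from the existence, uniqueness and comparison statements of \cite[Theorem 2.6]{FLST} the moment condition, the gradient structure and semiconvexity of the drift, and the smoothness and strict monotonicity of $\beta$. Under the assumptions of \cite{FLST} the two notions of solution agree. The $W_2$-stability is replaced by contraction in total variation. Some replacement is necessary, since we show that $W_2$-stability is false for $d\ge2$.

The drift is not a harmless perturbation. It moves the singular set, so that orbits are not continuous in total variation. If one straightens its flow, the Laplacian becomes a time dependent anisotropic operator, and integration in time no longer gives a closed equation for a potential. The proof rests on two results for such operators.

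The first is a Kato inequality for measures, valid up to the initial time (Lemma \ref{le:kato}). We obtain it by penalizing the dual formula for the mass of the positive part with a Dirichlet energy. This is in the spirit of the Moreau--Yosida criterion for Lyapunov functionals of \textsc{Brezis} \cite{Bre}. The second is a local lower semicontinuity property (Theorem \ref{thm:comp}), which shows that the condition on the singular part passes to weak limits. It combines a time integration going back to \textsc{Ole\u{\i}nik} (see \cite[Chapter 5]{Vaz}) with Minty's monotonicity argument.

We do not treat unbounded nonlinearities such as $\log(1+r)$, nor the nonsmooth potentials of \cite[Remark 2.9]{FLST}. The pointwise-in-time bounds on the dissipation in \cite[Theorem 2.6]{FLST} come from displacement convexity, and we claim no analogue of them for $d\ge2$.

\paragraph{Plan of the paper.}
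Section \ref{sec:main} contains the definition of solution (\S\ref{ss:def}) and the statements on well-posedness (\S\ref{ss:wp}), singularities (\S\ref{ss:sing}), energy dissipation (\S\ref{ss:en}) and the role of the dimension (\S\ref{ss:dim}). Section \ref{sec:tools} develops the tools; Lemma \ref{le:kato} and Theorem \ref{thm:comp} are its main points. The theorems of Section \ref{sec:main} are proved in Section \ref{sec:proofs}.

\section{Definitions and main results}\label{sec:main}

We write $\|\mu\|$ for the total variation of a signed measure and $\mu^\pm$ for its positive and negative parts. Weak convergence of measures is understood in duality with $C^0_{\rm b}(\Rd)$. The flow of $b$ is denoted by $\sfX_t$. By \eqref{hd} it is defined for all $t\ge0$, and $\sfX_t$ is a $C^1$ diffeomorphism of $\Rd$ onto an open subset of $\Rd$.

\subsection{Saturated solutions to \eqref{DDE}}\label{ss:def}

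A set $N\subset\Rd$ is \emph{polar} if its capacity
\[
\inf\big\{\|\xi\|^2_{H^1(\Rd)}:\ \xi\ge1\text{ a.e.\ in a neighborhood of }N\big\}
\]
vanishes. A property holds \emph{quasi everywhere} (q.e.) if it holds outside a polar set. Every $\xi\in H^1_\loc$ has a Lebesgue value $\xi^*(x)$ at quasi every $x$. A measure is \emph{diffuse} if it vanishes on polar Borel sets, and \emph{polar} if it is concentrated on one of them. Every finite signed measure splits uniquely as $\mu=\mu^\dif+\mu^\pol$, with $\mu^\dif$ diffuse and $\mu^\pol$ polar \cite{FST}. Together with the Lebesgue decomposition $\rho=u\Leb+\rho^\perp$, this gives
\begin{equation}\label{eq:dec}
\rho=u\Leb+\rho^\sd+\rho^\pol,\qquad \rho^\sd:=(\rho^\perp)^\dif .
\end{equation}
For instance, a Dirac mass is diffuse if $d=1$ and polar if $d\ge2$. The surface measure of a smooth hypersurface is singular and diffuse.

\begin{definition}[Saturated solutions]\label{def:sol}
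A weakly continuous curve $(\rho_t)_{t\ge0}$ in $\Mp$ with constant mass $\mass$ is a \emph{saturated solution} of \eqref{DDE} if the function $v_t:=\beta(u_t)$ satisfies
\begin{subequations}
\begin{gather}
v\in L^2(0,T;H^1(B_r))\quad\text{for all }T,r>0,\label{sa}\\
\int\zeta\,\d\rho_t-\int\zeta\,\d\rho_0=\int_0^t\Big(\int b\cdot\nabla\zeta\,\d\rho_s-\int\nabla v_s\cdot\nabla\zeta\,\d x\Big)\d s
\quad\text{for all }\zeta\in C^\infty_{\rm c}(\Rd),\ t\ge0,\label{sb}\\
v_t^*=\beta^\infty\quad\rho_t^\sd\text{-a.e.},\qquad\text{for a.e. }t>0.\label{sc}
\end{gather}
\end{subequations}
\end{definition}

\begin{remark}[The role of saturation]
If $\rho_0$ is purely singular, the curve $(\sfX_t)_\#\rho_0$ satisfies \eqref{sa} and \eqref{sb} with $v\equiv0$. When $\beta\not\equiv0$, condition \eqref{sc} rejects this curve unless $\rho_0$ is polar.
\end{remark}

\subsection{Existence, uniqueness, and approximation}\label{ss:wp}

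\begin{theorem}[Existence, uniqueness, contraction, and comparison]\label{thm:main}
Let $d\ge1$ and assume \eqref{hb} and \eqref{hd}. Every $\rho_0\in\Mp$ is the initial datum of exactly one saturated solution $\rho_t=\sfS_t\rho_0$. The maps $\sfS_t$ form a semigroup, and
\begin{equation}\label{eq:contr}
\|(\sfS_t\rho_0-\sfS_t\eta_0)^+\|\le\|(\rho_0-\eta_0)^+\|\qquad\text{for all }\rho_0,\eta_0\in\Mp,\ t\ge0.
\end{equation}
In particular $\sfS_t$ preserves order and is a contraction in total variation. Moreover
\begin{equation}\label{eq:H1}
\int_0^T\!\!\int_{B_r}|\nabla v|^2\,\d x\,\d t\le C\beta^\infty\mass\,(1+T),
\end{equation}
where $C$ depends only on $d$, on the constant in \eqref{hb}, and on a bound for $\|b\|_{C^1(B_{r+1})}$.
\end{theorem}

The semigroup is also continuous under a much weaker convergence of the data.

\begin{definition}[Capacitary convergence]\label{def:cap}
A sequence $\mu_n\in\Mp$ converges to $\mu$ \emph{in the capacitary sense} if $\mu_n\weakto\mu$ and
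\[
\liminf_{n\to\infty}\int\xi_n^*\,\d\mu_n^\dif\ge\int\xi^*\,\d\mu^\dif
\]
whenever $\xi_n\weakto\xi$ in $H^1(\Rd)$ and the functions $\xi_n$ are nonnegative, uniformly bounded and supported in a fixed compact set.
\end{definition}

\begin{theorem}[Stability]\label{thm:stab}
Let $\beta_n,b_n$ satisfy \eqref{hb} and \eqref{hd} with a common constant. Suppose that $\beta_n\to\beta$ uniformly, $b_n\to b$ in $C^1_\loc$, and $\rho_0^n\to\rho_0$ in the capacitary sense. Then the corresponding saturated solutions satisfy $\rho^n_t\weakto\sfS_t\rho_0$, locally uniformly in $t\ge0$.

Capacitary convergence holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\|\rho_0^n-\rho_0\|\to0$;
\item[(ii)] $\rho_0^n=\rho_0*\varkappa_n$ or $\rho_0^n=(1_{B_n}\rho_0)*\varkappa_n$, where $\varkappa_n$ are standard even mollifiers;
\item[(iii)] $\rho_0^n\weakto\rho_0$ and $\rho^n_0-\rho_0\to0$ in $H^{-1}_\loc$;
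\item[(iv)] $\rho_0^n\weakto\rho_0$ and $d=1$.
\end{enumerate}
\end{theorem}

Classical solutions are saturated, since they have no singular part. Case (ii) therefore shows that \eqref{sc} is forced by regularization.

\begin{corollary}[The case $d=1$]\label{cor:1d}
Under the assumptions of \cite[Theorem 2.6]{FLST}, the Wasserstein solution constructed there is the saturated solution.
\end{corollary}

\subsection{Propagation of singularities}\label{ss:sing}

The following result extends \cite[Theorem 2.10]{FLST}, and for $b=0$ it corresponds to results of \cite{PST1}.

\begin{theorem}[Propagation of singularities]\label{thm:sing}
For every $\rho_0\in\Mp$ and $t\ge0$, the solution $\rho_t=\sfS_t\rho_0$ satisfies
\begin{equation}\label{eq:sing}
\rho_t^\pol=(\sfX_t)_\#\rho_0^\pol,\qquad \rho_t^\sd\le(\sfX_t)_\#\rho_0^\sd,\qquad \rho_t^\dif=\sfS_t(\rho_0^\dif).
\end{equation}
In particular, absolutely continuous data give absolutely continuous solutions. For $d\ge2$, atoms keep their mass and do not interact with the rest of the solution.
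\end{theorem}

\subsection{Energy dissipation}\label{ss:en}

When $b=-\nabla V$, the energy and the dissipation of \cite{FLST} make sense in every dimension:
\begin{gather*}
\cF(\rho):=\int E(u)\,\d x+\int V\,\d\rho,\qquad E(r):=-\int_0^{+\infty}\frac{\min(r,q)}q\,\d\beta(q),\\
\cI(\rho):=\int_{\{u>0\}}\Big|\frac{\nabla\beta(u)}u+\nabla V\Big|^2u\,\d x+\int|\nabla V|^2\,\d\rho^\perp .
\end{gather*}
Although $\cF$ is no longer displacement convex, it is still dissipated exactly at the rate $\cI$.

\begin{theorem}[Energy dissipation identity]\label{thm:en}
Suppose in addition that $\beta$ is strictly increasing and that $b=-\nabla V$, with $|\nabla V(x)|\le L(1+|x|)$. If $\rho_0$ has finite second moment, then $\cF(\rho_t)$ is finite for every $t\geq0$ and
\[
\cF(\rho_{t_1})+\int_{t_0}^{t_1}\cI(\rho_t)\,\d t=\cF(\rho_{t_0})\qquad\text{for all }0\le t_0\le t_1 .
\]
\end{theorem}

\subsection{The role of the dimension}\label{ss:dim}

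\begin{theorem}[Instability and condensation of small masses]\label{thm:dim}\
\begin{enumerate}
\item[(i)] Let $d\ge2$, and let $\rho_0$ have a density $u_0\in C^\infty_{\rm c}$ with $\beta(u_0)\not\equiv0$. There are measures $\rho_0^n$, with $C^\infty_{\rm c}$ densities and the same mass as $\rho_0$, such that
\[
W_2(\rho_0^n,\rho_0)\to0,\qquad \sfS_t\rho_0^n\weakto(\sfX_t)_\#\rho_0\quad\text{for every }t\ge0 .
\]
On the other hand, $\sfS_t\rho_0\ne(\sfX_t)_\#\rho_0$ for some arbitrarily small $t$.
\item[(ii)] Let $d\ge3$ and $b(x)=-x$. If $\rho_0$ has mass $\mass$ and is supported in $B_r$, then
\[
\rho_t\big(B_{2r\mathrm e^{-t}}\big)\ge\mass-C_d\,\beta^\infty r^{d-2}\qquad\text{for every }t\ge0,
\]
where $C_d$ depends only on $d$.
\end{enumerate}
\end{theorem}

By (i), the evolution of smooth data has no $W_2$-continuous extension when $d\ge2$, whatever notion of solution is adopted for singular data. The mechanism is the one behind the homogenization of small holes \cite{CM}. By (ii), for every $\mass>0$ there are smooth data of mass $\mass$ such that every weak limit point of $\rho_t$ as $t\to+\infty$ has an atom at the origin. In dimension one, by contrast, solutions of subcritical mass converge to an absolutely continuous equilibrium \cite[Theorem 2.24]{FLST}.

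\section{Capacity and Lagrangian calculus}\label{sec:tools}

\subsection{Diffuse measures and Sobolev functions}

We use the following standard facts, see \cite{AH}.
\begin{enumerate}
\item[(C1)] Polar sets are Lebesgue negligible and are preserved by $C^1$ diffeomorphisms. For $d=1$ only the empty set is polar; for $d\ge2$ points are polar.
\item[(C2)] Quasi every point is a Lebesgue point of $\xi\in H^1_\loc$. Hence $\xi*\varkappa_n\to\xi^*$ q.e. For bounded functions, $\xi\mapsto\xi^*$ commutes q.e.\ with sums, products, composition with Lipschitz functions, and $C^1$ changes of variable.
\item[(C3)] If $\xi_n\to\xi$ in $H^1_\loc$, then $\xi_n^*\to\xi^*$ q.e.\ along a subsequence.
\item[(C4)] If $\Gamma$ is a compact polar subset of an open set $U$, there are $\xi_n\in C_{\rm c}^\infty(U)$ with $0\le\xi_n\le1$, $\xi_n\to1_\Gamma$ pointwise and $\xi_n\to0$ in $H^1$.
\end{enumerate}
They have two consequences. First, if $\mu$ is finite and diffuse, then
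\begin{equation}\label{eq:mazur}
\xi_n\weakto\xi\text{ in }H^1(\Rd),\quad\sup_n\|\xi_n\|_\infty<+\infty\qquad\Longrightarrow\qquad\int\xi_n^*\,\d\mu\to\int\xi^*\,\d\mu .
\end{equation}
For strong convergence this follows from (C3) and dominated convergence, and Mazur's lemma gives the general case.

Second (cf.\ \cite{BB}), if a finite signed measure $\mu$ on $U$ belongs to $H^{-1}(U)$, then
\begin{equation}\label{eq:pair}
\mu\text{ is diffuse, and }\ \langle\mu,\xi\rangle=\int\xi^*\,\d\mu\quad\text{for all }\xi\in H^1\cap L^\infty\text{ with compact support in }U .
\end{equation}
Indeed $\mu$ vanishes on compact polar sets by (C4), and so on all polar Borel sets. The formula follows by mollifying $\xi$ and using (C2).

Densities and Lebesgue values are upper limits of averages over balls of radius $1/j$. We may therefore take $u_t(x)$ and $v^*_t(x)$ to be Borel functions of $(t,x)$.

\subsection{The equation along the flow}

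By the usual approximation, \eqref{sa} and \eqref{sb} allow time dependent test functions of class $C^1$ with compact support. Suppose that $b$ grows at most linearly, so that $(\sfX_t)_{t\in\R}$ is a group of diffeomorphisms of $\Rd$. We set
\[
\tilde\rho_t:=(\sfX_{-t})_\#\rho_t,\qquad\tilde v_t:=v_t\circ\sfX_t,\qquad J_t:=\det D\sfX_t,\qquad A_t:=J_t\,(D\sfX_t)^{-1}(D\sfX_t)^{-\mathsf T}.
\]
The density of $\tilde\rho_t$ is $J_t\,u_t\circ\sfX_t$, and push-forward by the flow respects \eqref{eq:dec}. The matrix $A$ is symmetric and positive definite. Both $A$ and $\partial_tA$ are continuous, because $\partial_tD\sfX_t=Db(\sfX_t)D\sfX_t$.

\begin{lemma}\label{le:lag}
Let $b$ grow at most linearly. Let $\rho$ be a weakly continuous curve in $\Mp$ and $v$ a function satisfying \eqref{sa}, and assume \eqref{sb} for test functions supported in an open set $\Omega$. Let $U$ be a bounded open set with $\sfX_t(\overline U)\subset\Omega$ for $t\in[0,T]$. Then, for $t\in[0,T]$, we have $\tilde\rho_t^\pol=\rho_0^\pol$ in $U$ and
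\begin{equation}\label{eq:lag}
\int\xi^*\,\d\tilde\rho_t^\dif=\int\xi^*\,\d\rho_0^\dif-\int_0^t\!\!\int A_s\nabla\tilde v_s\cdot\nabla\xi\,\d y\,\d s
\end{equation}
for every $\xi\in H^1\cap L^\infty$ with compact support in $U$.
\end{lemma}

\begin{proof}
For $\xi\in C^1_{\rm c}(U)$, the function $\zeta=\xi\circ\sfX_{-t}$ solves $\partial_t\zeta+b\cdot\nabla\zeta=0$. Using it as a test function and changing variables, we find
\[
\tilde\rho_t-\rho_0=\dv\int_0^tA_s\nabla\tilde v_s\,\d s\quad\text{in }U .
\]
The right-hand side belongs to $H^{-1}(U)$, and \eqref{eq:pair} gives both claims.
\end{proof}

To control the behavior at infinity, fix a smooth nonincreasing function $\theta$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,+\infty)$. For $R\ge1$ set $\zeta_R(x):=\theta\big(R^{-1}\log(1+|x|^2)\big)$. By \eqref{hd},
\[
b\cdot\nabla\zeta_R\ge-C/R,\qquad|\Delta\zeta_R|\le C/R,\qquad C=C(d,L).
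\]
Take $\zeta=\zeta_R$ in \eqref{sb}, and use conservation of mass and the bound $\int v_t\,\d x\le L\mass$. Every saturated solution is seen to satisfy
\begin{equation}\label{eq:tail}
\int(1-\zeta_R)\,\d\rho_t+\int_0^t\!\!\int(b\cdot\nabla\zeta_R)^+\,\d\rho_s\,\d s\le\int(1-\zeta_R)\,\d\rho_0+\frac{C\mass t}R .
\end{equation}

\subsection{A Kato inequality for diffuse measures}

\begin{lemma}\label{le:kato}
Let $U$ be a bounded open set. Let $A$ be a field of symmetric positive definite matrices, with $A$ and $\partial_tA$ continuous on $[0,T]\times\overline U$. Let $(\sigma_t)_{t\in[0,T]}$ be diffuse signed measures on $U$, bounded in total variation, whose absolutely continuous parts have a jointly measurable density $f$. Let $z\in L^2(0,T;H^1(U))$ be bounded. Assume that:
\begin{enumerate}
\item[(a)] for every nonnegative $\xi\in H^1\cap L^\infty$ with compact support in $U$, the map $t\mapsto\int\xi^*\,\d\sigma_t$ is absolutely continuous, and its derivative is at most $-\int A_t\nabla z_t\cdot\nabla\xi\,\d y$ for a.e.\ $t$;
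\item[(b)] for a.e.\ $t$ we have $z_t^*\ge0$ $\sigma_t^+$-a.e., $z_t^*\le0$ $\sigma_t^-$-a.e., and $z_t=0$ a.e.\ in $\{f_t=0\}$.
\end{enumerate}
Then, for every nonnegative $\varphi\in C^1_{\rm c}(U)$ and every $t\in[0,T]$,
\begin{equation}\label{eq:kato}
\int\varphi\,\d\sigma_t^+\le\int\varphi\,\d\sigma_0^+-\int_0^t\!\!\int A_s\nabla z_s^+\cdot\nabla\varphi\,\d y\,\d s .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal K:=\{\psi\in H^1(U):0\le\psi\le1\}$ and $a_t(\psi,\chi):=\int\varphi\,A_t\nabla\psi\cdot\nabla\chi\,\d y$. For $\delta>0$ and $\psi\in\mathcal K$ set
\[
\Phi_\psi(t):=\int\varphi\psi^*\,\d\sigma_t-\frac\delta2\,a_t(\psi,\psi),\qquad N_\delta(t):=\sup_{\psi\in\mathcal K}\Phi_\psi(t),\qquad N(t):=\int\varphi\,\d\sigma_t^+ .
\]
Each $\Phi_\psi$ is absolutely continuous, so $N_\delta$ is lower semicontinuous. Moreover $0\le N_\delta\le N$, and $N_\delta\uparrow N$ pointwise as $\delta\downarrow0$.

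Put $G:=A\nabla z\cdot\nabla\varphi$, and let $M>0$ be so large that $-\partial_tA\le MA$. By (a) with $\xi=\varphi\psi$,
\begin{equation}\label{eq:k0}
\Phi_\psi'\le-a_t(\psi,z_t)-\int\psi\,G_t\,\d y+\frac{M\delta}2\,a_t(\psi,\psi)\qquad\text{for a.e. }t .
\end{equation}
We estimate the first two terms on the right through the gap $N_\delta-\Phi_\psi$.

For $\lambda>0$, the function $\psi_\lambda:=\min\{1,(\psi+\lambda z_t)^+\}$ belongs to $\mathcal K$. We have $\psi^*_\lambda\ge\psi^*$ where $z^*_t\ge0$, and $\psi_\lambda^*\le\psi^*$ where $z_t^*\le0$. Hence (b) gives $\int\varphi(\psi^*_\lambda-\psi^*)\,\d\sigma_t\ge0$. Truncation does not increase $a_t$, so
\[
N_\delta\ge\Phi_{\psi_\lambda}\ge\Phi_\psi-\lambda\delta\,a_t(\psi,z_t)-\frac{\lambda^2\delta}2\,a_t(z_t,z_t),
\]
that is,
\begin{equation}\label{eq:k1}
-a_t(\psi,z_t)\le\frac{N_\delta-\Phi_\psi}{\lambda\delta}+\frac\lambda2\,a_t(z_t,z_t).
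\end{equation}

Next, $\nabla z=0$ a.e.\ in $\{z=0\}$ and $\nabla\varphi=0$ in $\{\varphi=0\}$. By (b) it follows that $1_{\{f>0\}}\nabla z=\nabla z^+$ a.e., and that $G=0$ a.e.\ in $\{\varphi f=0\}$. In particular
\[
e_M(t):=\int\big(|G_t|-M\varphi|f_t|\big)^+\d y\ \longrightarrow\ 0\quad\text{in }L^1(0,T)\text{ as }M\to+\infty .
\]
We also have
\[
\int\varphi\,|\psi-1_{\{f_t>0\}}|\,|f_t|\,\d y\le\int\varphi(1-\psi^*)\,\d\sigma_t^++\int\varphi\psi^*\,\d\sigma_t^-=N-\Phi_\psi-\frac\delta2\,a_t(\psi,\psi).
\]
Therefore
\begin{equation}\label{eq:k2}
-\int\psi\,G_t\,\d y\le-\int A_t\nabla z_t^+\cdot\nabla\varphi\,\d y+e_M+M(N-\Phi_\psi)-\frac{M\delta}2\,a_t(\psi,\psi).
\end{equation}

Inserting \eqref{eq:k1} and \eqref{eq:k2} in \eqref{eq:k0} gives $\Phi_\psi'\le\kappa(N_\delta-\Phi_\psi)+g$, where $\kappa:=M+(\lambda\delta)^{-1}$ and
\[
g(t):=-\int A_t\nabla z_t^+\cdot\nabla\varphi\,\d y+\frac\lambda2\,a_t(z_t,z_t)+M\big(N(t)-N_\delta(t)\big)+e_M(t).
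\]
The function $g$ is integrable and does not depend on $\psi$. Set $Y(t):=\mathrm e^{\kappa t}\big(N_\delta(t)-\int_0^tg\big)$. Integrating the differential inequality, we get
\[
\mathrm e^{\kappa t}\Big(\Phi_\psi(t)-\int_0^tg\Big)\le Y(0)+\kappa\int_0^tY(s)\,\d s .
\]
Taking the supremum over $\psi$ turns the left-hand side into $Y(t)$. Gronwall's lemma then yields $N_\delta(t)\le N_\delta(0)+\int_0^tg$. We conclude by letting $\lambda\downarrow0$, then $\delta\downarrow0$, and finally $M\to+\infty$.
\end{proof}

\begin{theorem}[Comparison estimate]\label{thm:cmp}
Let $\rho^1,\rho^2$ be saturated solutions with the same $\beta$. Suppose that their drifts satisfy \eqref{hd} and coincide in a neighborhood of $\supp\zeta_R$. Then
\begin{equation}\label{eq:cmp}
\|(\rho_t^1-\rho_t^2)^+\|\le\|(\rho_0^1-\rho_0^2)^+\|+\int(1-\zeta_R)\,\d\rho_0^1+\frac{C\,t}R\,\|\rho_0^1\|,\qquad C=C(d,L).
\end{equation}
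\end{theorem}

\begin{proof}
Choose $b\in C^1_{\rm c}$ equal to both drifts in a bounded open set $\Omega\supset\supp\zeta_R$, and let $\sfX$ be its flow. There are $\tau_0>0$ and an open set $U$ such that $\supp(\zeta_R\circ\sfX_\tau)\subset U$ and $\sfX_\tau(\overline U)\subset\Omega$ for $\tau\in[0,\tau_0]$. Put $\sigma:=\rho^1-\rho^2$ and $z:=v^1-v^2$.

By Lemma \ref{le:lag}, the pair $(\tilde\sigma^\dif,\tilde z)$ satisfies condition (a) of Lemma \ref{le:kato} on $[0,\tau_0]$. It satisfies (b) as well. On the absolutely continuous part, this is the monotonicity of $\beta$. The singular part of $(\sigma_t^\dif)^+$ is dominated by $(\rho_t^1)^\sd$, and by \eqref{sc} we have $(v^1_t)^*=\beta^\infty\ge(v_t^2)^*$ almost everywhere for this measure. The negative part is symmetric. Finally $\tilde\sigma^\pol$ is constant in $U$, so \eqref{eq:kato} holds for the whole of $\tilde\sigma$.

The same argument applies to the solutions restarted at any time $s$. Choose $\varphi=\zeta_R\circ\sfX_\tau$ and write $\ell(s):=\int\zeta_R\,\d\sigma_s^+$. In the original variables we obtain
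\[
\ell(s+\tau)-\ell(s)\le\int(\zeta_R\circ\sfX_\tau-\zeta_R)\,\d\sigma_s^+-\int_0^\tau\!\!\int\nabla z^+_{s+q}\cdot\nabla(\zeta_R\circ\sfX_{\tau-q})\,\d x\,\d q .
\]
The right-hand side is at most a constant times $\int_s^{s+\tau}(1+\|\nabla z_q\|_{L^2(\Omega)})\,\d q$. Thus $\ell$ is the sum of an absolutely continuous function and a nonincreasing one, and $\ell(t)-\ell(0)\le\int_0^t\ell'$. Dividing by $\tau$ and letting $\tau\downarrow0$, we get for a.e.\ $s$
\[
\ell'(s)\le\int b\cdot\nabla\zeta_R\,\d\sigma_s^++\int z_s^+\Delta\zeta_R\,\d x\le\int(b\cdot\nabla\zeta_R)^+\,\d\rho_s^1+\frac CR\,\|\rho_0^1\|,
\]
because $\sigma^+\le\rho^1$ and $z^+\le Lu^1$. Since $\|\sigma_t^+\|\le\ell(t)+\int(1-\zeta_R)\,\d\rho^1_t$, the claim follows from \eqref{eq:tail}.
\end{proof}

\subsection{Weak limits of saturated solutions}

\begin{theorem}[Compactness]\label{thm:comp}
Let $\beta_n,b_n,\rho_0^n$ converge to $\beta,b,\rho_0$ as in Theorem \ref{thm:stab}, with all the $b_n$ supported in a fixed compact set. Let $\rho^n$ be corresponding saturated solutions, and suppose that $v^n$ is bounded in $L^2(0,T;H^1(B_r))$ for all $T,r$. Then a subsequence of $\rho^n_t$ converges weakly, locally uniformly in $t$, to a saturated solution with datum $\rho_0$. Along it, $v^n\weakto\beta(u)$ in each of the above spaces.
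\end{theorem}

\begin{proof}
\emph{Step 1: passing to the limit in the equation.} On bounded time intervals the measures $\rho^n_t$ are tight by \eqref{eq:tail}. By \eqref{sb}, the maps $t\mapsto\int\zeta\,\d\rho_t^n$ are equi-Lipschitz for each $\zeta\in C^\infty_{\rm c}$. Along a subsequence, $\rho_t^n\weakto\rho_t$ locally uniformly in $t$, and $v^n\weakto v$ with $0\le v\le\beta^\infty$. The curve $\rho$ is weakly continuous and has constant mass, and the pair $(\rho,v)$ satisfies \eqref{sa} and \eqref{sb}. It remains to prove \eqref{sc} and the identity $v=\beta(u)$.

\emph{Step 2: a lower semicontinuity property.} Fix $T>0$, a ball $U$ and a nonnegative $\varphi\in C^\infty_{\rm c}(U)$. An index $n$ marks the objects built from $b_n$, $\beta_n$ and $\rho^n$. The functions $\sfX^n$, $D\sfX^n$, $A^n$, $\partial_tA^n$ converge uniformly on $[0,T]\times\overline U$. We can thus fix $K>0$ with $K(A^n)^{-1}-\partial_t(A^n)^{-1}\ge0$ there for all $n$. Set
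\[
\omega(t,x):=\mathrm e^{-Kt}\varphi(\sfX_{-t}(x)),\qquad\cP:=\int_0^T\!\!\int\omega\,(\beta^\infty-v_t^*)\,\d\rho_t^\dif\,\d t ,
\]
and define $\omega_n$, $\cP_n$ in the same way. We claim that
\begin{equation}\label{eq:lsc}
\cP\le\liminf_{n\to\infty}\cP_n .
\end{equation}
Introduce
\[
w:=\beta^\infty-\tilde v,\qquad F_t:=\int_0^tA_s\nabla w_s\,\d s,\qquad W_t:=\int_t^T\mathrm e^{-Ks}w_s\,\d s .
\]
Take $\xi=\varphi w_t$ in \eqref{eq:lag}, multiply by $\mathrm e^{-Kt}$ and integrate in time. Since $\nabla w=A^{-1}\partial_tF$, Fubini's theorem and an integration by parts in time give
\begin{equation}\label{eq:P}
\begin{split}
\cP={}&\int\varphi\,W_0^*\,\d\rho_0^\dif+\int_0^T\!\!\int W\,A\nabla w\cdot\nabla\varphi\,\d y\,\d t
+\frac{\mathrm e^{-KT}}2\int\varphi\,A_T^{-1}F_T\cdot F_T\,\d y\\
&+\frac12\int_0^T\!\!\int\mathrm e^{-Kt}\varphi\,\big(KA^{-1}-\partial_tA^{-1}\big)F\cdot F\,\d y\,\d t .
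\end{split}
\end{equation}
In the first term, the exchange of the time integral with the Lebesgue value is justified by mollifying in space and using (C2). The same formula holds for $\cP_n$.

Now $w^n\weakto w$ in $L^2(0,T;H^1(U))$, and the functions $w^n$ are nonnegative and uniformly bounded. Hence $\varphi W^n_0\weakto\varphi W_0$ in $H^1$, and the first term of \eqref{eq:P} is lower semicontinuous by Definition \ref{def:cap}. The functions $W^n$ are bounded in $H^1((0,T)\times U)$, so they converge strongly in $L^2$, and the second term converges. The last two terms are nonnegative quadratic forms with uniformly convergent coefficients, evaluated at $F^n_T\weakto F_T$ and $F^n\weakto F$. They are lower semicontinuous, and \eqref{eq:lsc} follows.

\emph{Step 3: identification of the limit.} Extend $\beta_n$ and $\beta$ by $0$ to negative arguments, and let $k(t,x)$ be bounded and continuous. The inequality $(u^n-k)(v^n-\beta_n(k))\ge0$ can be written as
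\[
(\beta_n^\infty-v^n)u^n\le(\beta_n^\infty-\beta_n(k))u^n-k\,(v^n-\beta_n(k)).
\]
The singular part of $\rho^n$ does not contribute to $\cP_n$, by \eqref{sc}. Since $u^n\Leb\le\rho^n$, we get
\[
\cP_n\le\int_0^T\!\!\int\omega_n(\beta_n^\infty-\beta_n(k))\,\d\rho^n_t\,\d t-\int_0^T\!\!\int\omega_nk\,(v^n-\beta_n(k))\,\d x\,\d t .
\]
The right-hand side converges. Using \eqref{eq:lsc} and collecting the absolutely continuous terms, we find
\begin{equation}\label{eq:minty}
\int_0^T\!\!\int\omega(\beta^\infty-v_t^*)\,\d\rho_t^\sd\,\d t\le\int_0^T\!\!\int\omega(\beta^\infty-\beta(k))\,\d\rho_t^\perp\,\d t+\int_0^T\!\!\int\omega\,(u-k)(v-\beta(k))\,\d x\,\d t .
\end{equation}
By approximation almost everywhere for the measure $(\rho_t+\Leb)\,\d t$, this extends to bounded Borel functions $k$.

The measure $\rho_t^\perp\,\d t$ is carried by a Lebesgue negligible Borel subset of space-time. Given a bounded Borel function $\chi$ and $\lambda\ge0$, take $k=j$ on this set and $k=\min(u,j)+\lambda\chi$ elsewhere. As $j\to\infty$, dominated convergence gives
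\[
0\le\int_0^T\!\!\int\omega(\beta^\infty-v_t^*)\,\d\rho_t^\sd\,\d t\le-\lambda\int_0^T\!\!\int\omega\,\chi\,\big(v-\beta(u+\lambda\chi)\big)\,\d x\,\d t .
\]
The choice $\lambda=0$ proves \eqref{sc} on $\{\omega>0\}$. Dividing by $\lambda$ and letting $\lambda\downarrow0$ gives $\iint\omega\chi(v-\beta(u))\le0$ for every $\chi$, so $v=\beta(u)$ a.e.\ on $\{\omega>0\}$. Since $\varphi$ and $T$ are arbitrary and each $\sfX_t$ is onto, the proof is complete.
\end{proof}

\section{Proofs of the main Theorems}\label{sec:proofs}

\subsection{Well-posedness and stability}

We first check the four cases of capacitary convergence listed in Theorem \ref{thm:stab}. Let $\xi_n$ be as in Definition \ref{def:cap}. Case (i) follows from \eqref{eq:mazur}. In case (ii), for large $n$,
\[
\int\xi_n\,\d\rho_0^n=\int\xi_n*\varkappa_n\,\d\rho_0\ge\int\xi_n*\varkappa_n\,\d\rho_0^\dif ,
\]
and \eqref{eq:mazur} applies because $\xi_n*\varkappa_n\weakto\xi$ in $H^1$. In case (iii), \eqref{eq:pair} gives
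\[
\int\xi_n^*\,\d\big((\rho_0^n)^\dif-\rho_0^\dif\big)=\langle\rho_0^n-\rho_0,\xi_n\rangle\to0,
\]
and we use \eqref{eq:mazur} again. In case (iv) all measures are diffuse and $\xi_n^*\to\xi^*$ uniformly.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Letting $R\to+\infty$ in \eqref{eq:cmp} proves \eqref{eq:contr} for any two saturated solutions, and hence uniqueness. Definition \ref{def:sol} is invariant under forward time shifts, so the semigroup property will follow from existence.

\emph{Existence for $b\in C^1_{\rm c}$.} Take $b_n:=b*\varkappa_n$ and $\rho_0^n:=(1_{B_n}\rho_0)*\varkappa_n$. Extend $\beta$ by $0$ to negative arguments, convolve it with a mollifier supported in $[0,1/n]$, and add $r/(n(1+r))$. This gives smooth functions $\beta_n$ with $\beta_n'>0$, which satisfy \eqref{hb} with constant $L+1$ and converge uniformly to $\beta$.

The maximum principle gives the a priori bound $0\le u^n_t\le\|u_0^n\|_\infty\exp(t\|\dv b_n\|_\infty)$, and in this range the equation is uniformly parabolic. The approximate problem therefore has a global classical solution with constant mass \cite[Chapter V]{LSU}. Drop the index $n$ and set $\hat\beta(r):=\int_0^r\beta$. Multiplying the equation by $v$ gives
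\begin{equation}\label{eq:loc}
\partial_t\hat\beta(u)+\dv\big(b\,\hat\beta(u)\big)+\big(uv-\hat\beta(u)\big)\dv b+|\nabla v|^2=\tfrac12\Delta v^2 .
\end{equation}
Here $0\le\hat\beta(u)\le uv\le\beta^\infty u$ and $v^2\le(L+1)\beta^\infty u$. Testing \eqref{eq:loc} with a cutoff function between $B_r$ and $B_{r+1}$ proves \eqref{eq:H1} for the approximate solutions. Theorem \ref{thm:comp} now provides a saturated solution with datum $\rho_0$, and \eqref{eq:H1} passes to the limit.

\emph{Existence for general $b$.} For $R\in\mathbb N$, choose $\chi_R\in C_{\rm c}^\infty$ with $0\le\chi_R\le1$ and $\chi_R=1$ near $\supp\zeta_R$. The drift $\chi_Rb$ satisfies \eqref{hd} with the same constant. Let $\rho^R$ be the corresponding solution with datum $\rho_0$. By \eqref{eq:cmp}, for $R'\ge R$,
\[
\sup_{t\le T}\|\rho^R_t-\rho_t^{R'}\|\le2\int(1-\zeta_R)\,\d\rho_0+\frac{C\mass T}R .
\]
Hence $\rho^R_t$ converges in total variation to some $\rho_t$, locally uniformly in time. Each of the three parts in \eqref{eq:dec} converges in total variation as well. In particular $v^R_t\to v_t:=\beta(u_t)$ in $L^1_\loc$, and \eqref{eq:H1}, \eqref{sa}, \eqref{sb} pass to the limit.

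To check \eqref{sc}, fix a nonnegative $\zeta\in C_{\rm c}^\infty$. By \eqref{eq:H1} and Fatou's lemma, for a.e.\ $t$ there is a subsequence along which $\zeta v_t^R\weakto\zeta v_t$ in $H^1$. Then \eqref{eq:mazur} and condition \eqref{sc} for $\rho^R$ give
\[
\int\zeta(\beta^\infty-v_t^*)\,\d\rho_t^\sd=\lim_R\int\zeta\big(\beta^\infty-(v^R_t)^*\big)\,\d\big(\rho_t^\sd-(\rho^R_t)^\sd\big)=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Fix $R$, and replace $b_n$ and $b$ by $\chi_Rb_n$ and $\chi_Rb$. For these truncated problems, the convergence of the whole sequence follows from \eqref{eq:H1}, Theorem \ref{thm:comp} and uniqueness. By \eqref{eq:cmp}, the truncation changes the $n$-th solution on $[0,T]$ by at most
\[
2\int(1-\zeta_R)\,\d\rho_0^n+\frac{CT}R\,\|\rho_0^n\|
\]
in total variation, and likewise for the limit problem. Since $(\rho_0^n)$ is tight, this error tends to $0$ as $R\to+\infty$, uniformly in $n$.
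\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1d}]
The assumptions of \cite{FLST} imply \eqref{hb} and \eqref{hd}. A Wasserstein solution solves the equation in distributions. For a.e.\ $t$ its singular part is concentrated on $\{u_t=+\infty\}$, where the continuous function $\beta(u_t)$ equals $\beta^\infty$. So it is saturated as soon as \eqref{sa} holds.

Suppose first that $\rho_0$ has a $C^\infty_{\rm c}$ density. By \cite[Theorem 2.8]{FLST}, $u_t$ is the a.e.\ limit of smooth solutions $u_t^\eps$ of equations with nonlinearity $\beta(r)+\eps r$ and drifts converging in $C^1_\loc$. Multiply these equations by $\beta(u^\eps)$. We obtain \eqref{eq:loc} with the additional term $\eps\beta(u^\eps)\partial_x^2u^\eps\le\eps\,\partial_x^2\hat\beta(u^\eps)$ on the right. Thus $\partial_x\beta(u^\eps)$ is bounded in $L^2((0,T)\times B_r)$, and \eqref{sa} follows.

The two semigroups therefore agree on a $W_2$-dense set of data. They agree everywhere by the $W_2$-stability in \cite[Theorem 2.6]{FLST} and by Theorem \ref{thm:stab}(iv).
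\end{proof}

\subsection{Propagation of singularities}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
Suppose first that $b\in C^1_{\rm c}$. The first identity in \eqref{eq:sing} is contained in Lemma \ref{le:lag}. For $k>0$ set $k_t:=k\exp(t\|\dv b\|_\infty)$, so that $\partial_t(k_tJ_t)\ge0$. By \eqref{eq:lag} and \eqref{sc}, Lemma \ref{le:kato} applies on any ball to
\[
\sigma_t:=\tilde\rho_t^\dif-k_tJ_t\Leb,\qquad z_t:=\tilde v_t-\beta(k_t).
\]
Since $\tilde\rho_t^\sd\le\sigma_t^+$ and $\{z_s>0\}\subset\{u_s\circ\sfX_s>k\}$, it gives
\[
\int\varphi\,\d\tilde\rho_t^\sd\le\int\varphi\,\d\rho_0^\sd+\int\varphi\,(u_0-k)^+\,\d y+\int_0^t\!\!\int_{\{u_s\circ\sfX_s>k\}}|A_s\nabla\tilde v_s\cdot\nabla\varphi|\,\d y\,\d s
\]
for every nonnegative $\varphi\in C^1_{\rm c}$. The last two terms vanish as $k\to+\infty$, and the inequality in \eqref{eq:sing} follows.

For general $b$, let $\sfX^R$ be the flow of $\chi_Rb$. Given $t$ and a compact set, $\sfX^R_t=\sfX_t$ on that set for large $R$. Hence $(\sfX_t^R)_\#\mu\to(\sfX_t)_\#\mu$ in total variation for every $\mu\in\Mp$. Since also $\rho^R_t\to\rho_t$ in total variation, the first two relations in \eqref{eq:sing} pass to the limit.

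Finally, $\rho_t^\dif=\rho_t-(\sfX_t)_\#\rho_0^\pol$, and the subtracted curve solves the continuity equation with velocity $b$. So $\rho^\dif$ is a saturated solution, and uniqueness gives the third identity.
\end{proof}

\subsection{The energy identity}

The chain rule in Step 2 below follows the convexity argument of \textsc{Alt and Luckhaus} \cite{AL}, with time increments taken along the flow.

\begin{proof}[Proof of Theorem \ref{thm:en}]
\emph{Step 1: finiteness.} Let $\vartheta$ be smooth, concave and nondecreasing, with $\vartheta(s)=s$ on $[0,1]$ and $\vartheta$ constant for large $s$. The function $\phi_R:=R^2\vartheta(|x|^2/R^2)$ is admissible in \eqref{sb}, because mass is conserved. It satisfies $b\cdot\nabla\phi_R\le2L(1+\phi_R)$ and $\Delta\phi_R\le2d$. By Gronwall's lemma, the second moment of $\rho_t$ is locally bounded in time.

For every $\alpha\in(0,1)$ we have $|E(r)|\le r^\alpha\int_0^\infty q^{-\alpha}\,\d\beta(q)=C_\alpha r^\alpha$. Choosing $\alpha>d/(d+2)$, H\"older's inequality gives $E(u_t)\in L^1$. Thus $\cF(\rho_t)$ is finite.

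\emph{Step 2: a local chain rule.} For $\eps>0$ set
\[
E_\eps(r):=-\int_0^{+\infty}\frac{\min(r,q)}{\max(q,\eps)}\,\d\beta(q).
\]
This function is convex and bounded, and $E_\eps\downarrow E$ as $\eps\downarrow0$. We can write $E_\eps'=h\circ\beta$ and $rE_\eps'(r)-E_\eps(r)=p(\beta(r))$, where $h,p\in C^1([0,\beta^\infty])$ satisfy
\[
h\le0,\qquad h(\beta^\infty)=0,\qquad h'(\beta(r))=\frac1{\max(r,\eps)},\qquad p'(\beta(r))=\frac r{\max(r,\eps)} .
\]
Fix a nonnegative $\zeta\in C^\infty_{\rm c}$ and put
\[
\Psi(t):=\int E_\eps(u_t)\zeta\,\d x,\qquad\xi_t:=h(v_t)\zeta,\qquad\Lambda(t):=\int\big(E_\eps(u_t)\,b\cdot\nabla\zeta-p(v_t)\,\zeta\dv b\big)\,\d x .
\]

Let $t$ be a time at which $v_t\in H^1_\loc$ and \eqref{sc} holds. Let $s\ge0$, and let $\hat u$ be the density of $\mu:=(\sfX_{t-s})_\#\rho_s$. We have $\xi_t^*\le0$ q.e., and $\xi_t^*=0$ $\rho_t^\sd$-a.e. Convexity of $E_\eps$ and \eqref{eq:lag} therefore give
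\[
\int E_\eps(\hat u)\zeta\,\d x-\Psi(t)\ge\int\xi_t^*\,\d(\mu^\dif-\rho_t^\dif)=-\int_t^s\!\!\int\nabla v_q\cdot\nabla(\xi_t\circ\sfX_{t-q})\,\d x\,\d q .
\]
A change of variables shows that
\[
\int E_\eps(\hat u)\zeta\,\d x=\int E_\eps\Big(\frac{u_s}{J_{t-s}}\Big)\zeta(\sfX_{t-s})\,J_{t-s}\,\d x=\Psi(s)+(t-s)\Lambda(s)+o(|t-s|).
\]
The remainder is uniform in $s$, because $E_\eps$ and $p\circ\beta$ extend continuously to $[0,+\infty]$. Hence
\begin{equation}\label{eq:conv}
\Psi(s)-\Psi(t)\ge(s-t)\Lambda(s)-\int_t^s\!\!\int\nabla v_q\cdot\nabla(\xi_t\circ\sfX_{t-q})\,\d x\,\d q-o(|s-t|).
\end{equation}
Take $s=t\pm\tau$, divide by $\tau$, and integrate against a nonnegative test function of $t$. Time translations and composition with $\sfX_\tau$ are strongly continuous in $L^2(0,T;H^1_\loc)$. Letting $\tau\downarrow0$, we obtain two opposite inequalities, so that
\begin{equation}\label{eq:chain}
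\Psi'=\Lambda-\int\nabla v\cdot\nabla\xi\,\d x\qquad\text{in }\mathscr D'(0,+\infty).
\end{equation}

Thus $\Psi$ agrees a.e.\ with a function $\bar\Psi$ that is locally absolutely continuous on $[0,+\infty)$. We show that they agree everywhere. The functional $\rho\mapsto\int E_\eps(u)\zeta\,\d x$ is weakly lower semicontinuous, since $E_\eps$ is convex and $E_\eps(r)/r\to0$ as $r\to+\infty$ \cite{DT}. So $\Psi\le\bar\Psi$. Conversely, given $s\ge0$ and $\tau>0$, choose an admissible $t\in(s,s+\tau)$ with
\[
\Psi(t)=\bar\Psi(t),\qquad\tau\|\xi_t\|_{H^1}^2\le2\int_s^{s+\tau}\|\xi_q\|^2_{H^1}\,\d q .
\]
By the Cauchy--Schwarz inequality, the right-hand side of \eqref{eq:conv} tends to $0$ with $\tau$. Hence $\Psi(s)\ge\bar\Psi(s)$.

\emph{Step 3: removing the approximations.} Let $\hat h(r):=\int_0^rh$. After an integration by parts, \eqref{eq:chain} reads
\[
\Psi'=-\int\zeta\,\frac{\nabla v\cdot(\nabla v+u\nabla V)}{\max(u,\eps)}\,\d x+\int\big(u\,h(v)\,b\cdot\nabla\zeta+\hat h(v)\Delta\zeta\big)\,\d x .
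\]
Take $\zeta=\phi(\cdot/R)$, where $\phi$ is a radially nonincreasing cutoff function equal to $1$ on $B_1$. Since $|u\,h(v)|+|\hat h(v)|\le C_\eps u$ and $b$ grows at most linearly, the last integral tends to $0$ in $L^1(0,T)$ as $R\to+\infty$. Young's inequality then gives
\[
\int_0^T\!\!\int\frac{|\nabla v|^2}{\max(u,\eps)}\,\d x\,\d t\le2\int|E(u_T)|\,\d x+\int_0^T\!\!\int|\nabla V|^2u\,\d x\,\d t .
\]
The right-hand side is finite and does not depend on $\eps$. As $\nabla v=0$ a.e.\ in $\{u=0\}$, we can let $R\to+\infty$ and then $\eps\downarrow0$ by dominated convergence. This yields
\[
\int E(u_{t_1})\,\d x-\int E(u_{t_0})\,\d x=-\int_{t_0}^{t_1}\!\!\int_{\{u>0\}}\Big(\frac{|\nabla v|^2}u+\nabla v\cdot\nabla V\Big)\,\d x\,\d t .
\]
The same bound and Step 1 show that $(1+|x|)|\nabla v|\in L^1((0,T)\times\Rd)$. Testing \eqref{sb} with $V\phi(\cdot/R)$ and letting $R\to+\infty$ therefore gives
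\[
\int V\,\d\rho_{t_1}-\int V\,\d\rho_{t_0}=-\int_{t_0}^{t_1}\Big(\int|\nabla V|^2\,\d\rho_t+\int\nabla v\cdot\nabla V\,\d x\Big)\d t .
\]
The sum of the last two identities is the claim.
\end{proof}

\subsection{Instability and condensation}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
(i) Choose finite sums of Dirac masses $\mu^n$, with the same mass as $\rho_0$, such that $W_2(\mu^n,\rho_0)\to0$. They are polar, so $\sfS_t\mu^n=(\sfX_t)_\#\mu^n\weakto(\sfX_t)_\#\rho_0$. Fix a distance inducing weak convergence. By Theorem \ref{thm:stab}(ii) there is $j_n\ge n$ such that, for $\rho_0^n:=\mu^n*\varkappa_{j_n}$, the distance between $\sfS_t\rho_0^n$ and $\sfS_t\mu^n$ is at most $1/n$ for $t\in[0,n]$. This sequence has the required properties.

Suppose that $\sfS_t\rho_0=(\sfX_t)_\#\rho_0$ on some interval $[0,\tau]$. Then \eqref{sb} gives $\Delta v_t=0$ for a.e.\ $t<\tau$. Since $v_t\in L^1$, this forces $v_t=0$. But $v_t\circ\sfX_t=\beta(u_0/J_t)$ is continuous and does not vanish identically for small $t$, a contradiction.

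(ii) Let $\phi\in C^\infty_{\rm c}(B_2)$, with $0\le\phi\le1$ and $\phi=1$ on $B_1$. The function $\zeta(t,x):=\phi(\mathrm e^tx/r)$ solves $\partial_t\zeta+b\cdot\nabla\zeta=0$. Hence
\[
\rho_t\big(B_{2r\mathrm e^{-t}}\big)\ge\int\zeta\,\d\rho_t=\mass+\int_0^t\!\!\int v\,\Delta\zeta\,\d x\,\d s\ge\mass-\beta^\infty\|\Delta\phi\|_{L^1}\int_0^{+\infty}(r\mathrm e^{-s})^{d-2}\,\d s ,
\]
and the last integral equals $r^{d-2}/(d-2)$.
\end{proof}

\end{document}
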